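\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\title{A Short Proof of the Connection between the Action Principle for
Dirac Masses and State Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}^\wedge}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

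\begin{document}
\maketitle
\begin{abstract}
A short proof is given of the theorem of Finster and Hoch which expresses the
Euler-Lagrange equations of their action for vacuum Dirac seas through the
functions entering state stability. We decompose the closed chain into
hyperboloids and regard each of them as a mass shell. The first variation is
then obtained without transforming the action to momentum space.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec1}
With the aim of explaining the mass ratios of the elementary fermions, Finster
and Hoch~\cite{FH} proposed an action~$\Sa$ for the masses~$m_\beta$ and the
weights~$\rho_\beta$ of a system of vacuum Dirac seas. This action is a divergent
integral in position space, made finite by counter terms. State
stability~\cite[\S5.6]{PFP}, on the other hand, is a condition in momentum space.
It concerns the two coefficients~$a$ and~$b$ of a
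convolution~$\hat Q=\frac12\,\hM*\hat P$. The main theorem of~\cite{FH}
(Theorem~4.4, with Proposition~4.2 and Theorem~4.5) connects the two notions: the
gradient of~$\Sa$ is given by~$\hat Q$, and a configuration is critical precisely
when~$a+b$ is stationary on the mass shells and has the same value on all of them.

In~\cite{FH} this is proved by rewriting the whole action in momentum space. The
argument requires Plancherel formulas for causal functions, a calculus for
convolutions of invariant distributions in which divergent integrals are cut off
and renormalized, and a second, Lorentz invariant regularization of the pole on
the light cone (\cite[Sections~3--6]{FH}; see also the review~\cite{F6} and, for
the numerical analysis, the thesis~\cite{H}). We know of no essentially different
proof in the literature.

We here replace these constructions by two observations. First, a
hyperboloid~$\xi^2=z$ in position space is a mass shell of mass~$\sqrt z$. Its
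Fourier transform at a momentum of length~$m$ is therefore, up to scaling, the
Dirac sea of mass~$m$ at a point of length~$\sqrt z$. This identifies the
contribution of one hyperboloid to~$\hat Q$ with its contribution to the first
variation. Second, both contributions are smooth in~$z$ up to~$z=0$. Thus the
identity can be paired with a distribution in~$z$, and this treats the pole, the
counter terms and the free constants on the light cone all at once. No result
of~\cite{FH} is used. Our method also yields the differentiability of~$a$ and~$b$
and the values of the free constants. It neither uses nor produces the closed
formula for~$\hM$ on which the numerics in~\cite{FH} are based.

The individual tools are known. The Bessel function representation of the closed
chain is taken from~\cite[Section~3]{F4}, and the support argument which
defines~$\hat Q$ from~\cite[\S5.6]{PFP}. Describing invariant distributions by
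integrals over hyperboloids goes back to Meth\'ee~\cite{Me}. Such integrals are
used for Fourier transforms in~\cite{WKDB} and in a remark in the proof
of~\cite[Theorem~3.1]{FH}. Evaluating convolutions in position space is customary
for sunset diagrams~\cite{GKP}. Once the first variation is known, we conclude as
in~\cite{FH}, with a Lagrange multiplier and a test Dirac sea.

We proceed in the following order. In Section~\ref{sec2} we write the action as a
Hadamard finite part, and in Section~\ref{sec3} we define~$\hat Q$.
Section~\ref{sec4} derives the theorem from a formula for~$a$ and~$b$, which is
proved in Section~\ref{sec5}.

\section{The Action for Dirac Sea Configurations as a Finite Part} \label{sec2}
We use the signature~$(+--\,-)$ and the conventions
\[ \hat u(k)=\int u(\xi)\,e^{-ik\xi}\,d^4\xi\:,\qquad
(\hat u_1*\hat u_2)(q)=\int\frac{d^4k}{(2\pi)^4}\:\hat u_1(k)\,\hat u_2(q-k)\:. \]
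The light cone is~$L=\{\xi^2=0\}$, the interior of its upper half
is~$I^\vee=\{\xi^2>0,\ \xi^0>0\}$, and the lower mass cone
is~$\Cl=\{q^2>0,\ q^0<0\}$. We write~$\epsilon$ for the sign function
and~$\la\cdot,\cdot\ra$ for the bilinear pairing of distributions with test
functions. The fermionic projector with masses~$m_\beta\in\R$ and
weights~$\rho_\beta\geq0$ is given by
\begin{equation} \label{Pdef}
\hat P(k)=\sum_{\beta=1}^g\rho_\beta\,(\slashed k+m_\beta)\,
\delta(k^2-m_\beta^2)\,\Theta(-k^0)\:.
\end{equation}

Let us recall its form in position space. For~$s\in\C\setminus[0,\infty)$ we set
\[ T_m(s)=\frac{|m|\,K_1(|m|r)}{8\pi^3\,r}\:,\qquad r=\sqrt{-s}\:,\quad\re r>0\:, \]
with the limiting case~$T_0(s)=-1/(8\pi^3s)$. The classical formula for the
two-point function reads
\begin{equation} \label{shell}
\int\frac{d^4k}{(2\pi)^4}\:\delta(k^2-m^2)\,\Theta(-k^0)\,e^{ik\zeta}=T_m(\zeta^2)
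\qquad\text{for }\zeta=(\xi^0-i\varepsilon,\vec\xi\,),\ \varepsilon>0
\end{equation}
(for~$\xi=0$ this is the integral~\cite[10.32.8]{DLMF}, and the general case follows
by Lorentz invariance and analytic continuation). For~$z>0$ we denote by~$T_m(z)$
the boundary value with~$r=i\sqrt z$, and we put
\[ v_m=-2i\,T_m'\:,\quad h_m=m\,T_m\:,\qquad
v=\sum_\beta\rho_\beta\,v_{m_\beta}\:,\quad h=\sum_\beta\rho_\beta\,h_{m_\beta}\:. \]
A factor~$\slashed k$ in~\eqref{shell} is generated by~$-i\slashed\partial_\xi$.
Letting~$\varepsilon\searrow0$, we thus find that~$P$ is smooth away from~$L$ and
\begin{equation} \label{Ppos}
P(\xi)=\begin{cases}\phantom{-}\slashed\xi\,v(\xi^2)+h(\xi^2)&\text{if }\xi\in I^\vee\\[.2em]
-\slashed\xi\,\overline{v(\xi^2)}+\overline{h(\xi^2)}&\text{if }-\xi\in I^\vee\:.\end{cases}
\end{equation}
For spacelike~$\xi$, the coefficient of~$\slashed\xi$ is imaginary and the scalar
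term is real. On such matrices, the adjoint~$B^*=\gamma^0B^\dagger\gamma^0$ simply
conjugates the coefficients. Hence away from~$L$, the trace-free part of the closed
chain~$P(\xi)P(\xi)^*$ is
\[ A_0(\xi)=\frac{\slashed\xi}{2}\,f(\xi^2)\,\Theta(\xi^2)\,\epsilon(\xi^0)
\qquad\text{with}\qquad f=4\re(v\overline h)\:. \]
We shall work with the function
\begin{equation} \label{pdef}
p(z):=z^2f(z)=2\sum_{\alpha,\beta=1}^g\rho_\alpha\rho_\beta\:w(z;m_\alpha,m_\beta)\:,
\end{equation}
where
\begin{equation} \label{wdef}
w(z;m,n):=2z^2\re\big(v_m(z)\,\overline{h_n(z)}\big)
=4n\,z^2\im\big(T_m'(z)\,\overline{T_n(z)}\big)\:.
\end{equation}
Note that~$w$ is even in~$m$ and odd in~$n$.

\begin{Lemma} \label{lemmaw}
The function~$w$ and all its $z$-derivatives extend to $C^1$-functions
on~$[0,\infty)\times\R^2$, and
\begin{equation} \label{wexp}
w(z;m,n)=-\frac{n^3}{64\pi^5}+\frac{n\,(m^2-n^2)^2}{512\pi^5}\:z+\Oh(z^2)\:.
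\end{equation}
As~$z\to\infty$, we have~$w=\Oh(1)$ and~$\partial_mw,\,\partial_nw=\Oh(\sqrt z)$,
locally uniformly in~$m$ and~$n$.
\end{Lemma}
\begin{proof}
The series for~$K_1$ (see~\cite[10.31.1]{DLMF}) gives~$T_m=U_m+(\log z+i\pi)\,j_m$ with
\[ j_m(z)=m^2j(m^2z)\:,\qquad
U_m(z)=-\frac1{8\pi^3z}+m^2\log(m^2)\,j(m^2z)+m^2e(m^2z)\:, \]
where~$j$ and~$e$ are entire functions with real coefficients
and~$32\pi^3j(x)=1-x/8+\Oh(x^2)$. The factors~$\log z$ cancel in the imaginary part
in~\eqref{wdef}, leaving
\[ w=4\pi n\,z^2\Big(j_m'\,U_n-\big(U_m'+j_m/z\big)\,j_n\Big)\:. \]
This is entire in~$z$, with first terms~\eqref{wexp}. The regularity in the masses
follows because~$m^2\log(m^2)$ is of class~$C^1$.

For~$\re x\geq0$ we have~$|K_0(x)|\leq C|x|^{-1/2}$
and~$|K_\nu(x)|\leq C(|x|^{-1/2}+|x|^{-\nu})$ for~$\nu=1,2$
(see~\cite[\S10.30 and 10.40.2]{DLMF}). Together with~$(K_1/x)'=-K_2/x$
and~$(xK_1)'=-xK_0$, this shows that for bounded~$m$ and for~$|r|$ bounded away
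from zero,
\begin{equation} \label{bounds}
\begin{aligned}
T_m&=\Oh(|r|^{-3/2})\:,&
T_m'&=\frac{m^2K_2(|m|r)}{16\pi^3r^2}=\Oh(|r|^{-5/2})\:,\\
\partial_mT_m&=-\frac{m\,K_0(|m|r)}{8\pi^3}=\Oh(|r|^{-1/2})\:,\quad&
\partial_mT_m'&=-\frac m2\,T_m=\Oh(|r|^{-3/2})\:.
\end{aligned}
\end{equation}
We insert these bounds with~$|r|=\sqrt z$ into~\eqref{wdef}.
\end{proof}

In particular, $p$ is smooth and bounded on~$[0,\infty)$, and the numbers
\begin{align*}
\m_3&:=p(0)=-\frac1{64\pi^5}\sum_{\alpha,\beta}\rho_\alpha\rho_\beta\,(m_\alpha^3+m_\beta^3)\:,\\
\m_5&:=p'(0)=\frac1{512\pi^5}\sum_{\alpha,\beta}\rho_\alpha\rho_\beta\,
(m_\alpha-m_\beta)^2(m_\alpha+m_\beta)^3
\end{align*}
are the parameters of the same name in~\cite{FH}.

\begin{Def} {\bf(action and critical points, \cite[Section~2]{FH})} \label{defS}
Given~$F\in C^\infty(\R^2,\R)$, the action and the constraint functional are
\begin{align*}
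\Sa&=\lim_{\varepsilon\searrow0}\Big(\int_\varepsilon^\infty\Tr(A_0^2)\,z\,dz
-\frac{\m_3^2}\varepsilon+2\,\m_3\m_5\log\varepsilon\Big)+F(\m_3,\m_5)\:,\\
\mathcal T&=\sum_{\beta=1}^g\rho_\beta\,m_\beta^3\:,
\end{align*}
where~$A_0$ is evaluated at any~$\xi\in I^\vee$ with~$\xi^2=z$. A configuration
with~$\mathcal T=1$ is {\bf critical} if there is~$\lambda\in\R$ such
that~$\delta\Sa=\lambda\,\delta\mathcal T$ for all variations of the masses and weights.
\end{Def}

For~$\psi\in C^2([0,\infty))$ with~$\psi=\Oh(\sqrt z)$ at infinity, Hadamard's finite
part of~$\int_0^\infty\psi\,z^{-2}dz$ is
\begin{align}
\Pf(\psi)&=\lim_{\varepsilon\searrow0}\Big(\int_\varepsilon^\infty\frac{\psi(z)}{z^2}\,dz
-\frac{\psi(0)}\varepsilon+\psi'(0)\log\varepsilon\Big)\nonumber\\
&=\int_0^1\frac{\psi(z)-\psi(0)-z\psi'(0)}{z^2}\,dz-\psi(0)
+\int_1^\infty\frac{\psi(z)}{z^2}\,dz\:.\label{Pf}
\end{align}
Since~$\Tr(A_0^2)\,z=p^2/z^2$, the action takes the form
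\begin{equation} \label{SPf}
\Sa=\Pf(p^2)+F\big(p(0),p'(0)\big)\:.
\end{equation}
In~\eqref{Pf}, the first integrand is bounded by~$\sup_{[0,1]}|\psi''|$, and the second
is~$\Oh(z^{-3/2})$. Dominated convergence and Fubini's theorem therefore give the
following rule.
\begin{description}
\item[(R)] Let~$\psi$ depend on parameters~$\tau$. Suppose that~$\psi,\psi',\psi''$
are~$C^1$ in~$(z,\tau)$ and that~$\psi,\,\partial_\tau\psi=\Oh(\sqrt z)$ at infinity,
locally uniformly in~$\tau$. Then~$\Pf(\psi)$ is~$C^1$ in~$\tau$, and~$\Pf$ commutes
with~$\partial_\tau$ and with integration in~$\tau$ over compact sets.
\end{description}

\section{Superpositions of Hyperboloids and the Distribution~$\hat Q$} \label{sec3}
In order to define~$\hat Q$, one must extend~$2A_0$ across the light cone. We build
the extension from the measures
\[ \M_z(\xi)=\slashed\xi\;\delta(\xi^2-z)\:\epsilon(\xi^0)\:,\qquad z>0\:. \]
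Because of the opposite signs of the two sheets, they behave well as~$z\searrow0$.

\begin{Lemma} \label{lemmasmooth}
For every matrix-valued Schwartz function~$\Psi$, the
function~$z\mapsto\la\M_z,\Psi\ra$ extends smoothly to~$[0,\infty)$. It and each of
its derivatives are bounded by Schwartz seminorms of~$\Psi$.
\end{Lemma}
\begin{proof}
Carrying out the time integral, we obtain
\[ \la\M_z,\Psi\ra=\int_{\R^3}\chi\big(\sqrt{z+|\vec x|^2},\vec x\big)\,d^3x\:,\qquad
\chi(t,\vec x)=\frac{(\slashed\xi\Psi)(t,\vec x)-(\slashed\xi\Psi)(-t,\vec x)}{2t}\:. \]
Division by~$t$ maps Schwartz functions which are odd in~$t$ continuously to even
ones (near~$t=0$, write~$u(t)/t=\int_0^1u'(\tau t)\,d\tau$). Thus~$\chi$ is a Schwartz
function, even in~$t$. Differentiating the integral in~$z$ replaces~$\chi$
by~$\partial_t\chi/(2t)$, which is again of this type. The claim follows by induction.
\end{proof}

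\begin{Def} {\bf(extension across the light cone)} \label{defM}
For~$c_0,c_1\in\R$ we define the functional~$\varphi$ and the tempered
distribution~$\tM$ by
\begin{equation} \label{phidef}
\la\varphi,\psi\ra=\Pf(p\,\psi)-c_0\,\psi'(0)+c_1\,\psi(0)\:,\qquad
\la\tM,\Psi\ra=\big\la\varphi,\;z\mapsto\la\M_z,\Psi\ra\big\ra\:.
\end{equation}
We write~$\hM$ for the Fourier transform of~$\tM$.
\end{Def}
The distribution~$\tM$ is even. Away from~$L$ it
equals~$\int_0^\infty f(z)\,\M_z\,dz=2A_0$, and the constants~$c_0$ and~$c_1$
multiply~$\slashed\xi\,\delta'(\xi^2)\,\epsilon(\xi^0)$
and~$\slashed\xi\,\delta(\xi^2)\,\epsilon(\xi^0)$.

Let us check that this is the two-parameter family of extensions
which~\cite{FH} adopts from~\cite[Section~3]{F4}. That family is
$\slashed\partial\,\Box\big(G(\xi^2)\,\Theta(\xi^2)\,\epsilon(\xi^0)/\xi^2\big)$,
where~$8G'''=f$ and~$G(0)=0$. By the chain rule, which holds on each hyperboloid and
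extends to~$z=0$ by the proof of Lemma~\ref{lemmasmooth}, it is obtained by
replacing~$\varphi$ in the second equation of~\eqref{phidef}
with~$\psi\mapsto-8\int_0^\infty G\,\psi'''$. If~$\psi(0)=\psi'(0)=0$, three
integrations by parts turn this into~$\int_0^\infty f\psi=\la\varphi,\psi\ra$.
The two functionals thus differ by a combination of~$\delta'$ and~$\delta$, and all
such combinations arise by adding multiples of~$z$ and~$z^2$ to~$G$.

We come to the convolution. According to~\eqref{shell} with mass~$\sqrt z$, the
Fourier transforms of~$\delta(\xi^2-z)\,\Theta(\pm\xi^0)$ agree for spacelike momenta.
As the factor~$\slashed\xi$ becomes a derivative, it follows that
every~$\hM_z$ is supported in~$\{k^2\geq0\}$. By~\eqref{phidef}, so is~$\hM$.
For~$\eta\in C_0^\infty(\Cl)$ we introduce the smooth function
\[ \Phi(k)=\int\hat P(l)\:\eta(k+l)\:d^4l\:, \]
and we fix a smooth function~$\theta$ of~$k^2$ with~$\theta=1$ for~$k^2\geq-1$
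and~$\theta=0$ for~$k^2\leq-2$. Only bounded~$l$ and~$k$ contribute to~$\theta\Phi$.
Namely, if~$q=k+l\in\supp\eta$, $l\in\supp\hat P$ and~$k^2\geq-2$, then
\[ 2\,\big(|q^0|-|\vec q\,|\big)\,|l^0|\;\leq\;2\,ql\;=\;q^2+l^2-k^2
\;\leq\;q^2+\max_\beta m_\beta^2+2\:. \]
Hence~$\theta\Phi$ is a test function. Consequently, for every tempered
distribution~$\mathcal U$ with~$\supp\hat{\mathcal U}\subset\{k^2\geq0\}$, the
convolution with~$\hat P$ exists in~$\Cl$ in the usual distributional sense, and
\begin{equation} \label{conv}
\la\hat{\mathcal U}*\hat P,\eta\ra=(2\pi)^{-4}\,\la\hat{\mathcal U},\theta\Phi\ra
=\la\mathcal U,\Psi_\eta\ra\:,\qquad\Psi_\eta:=(2\pi)^{-4}\,\widehat{\theta\Phi}\:.
\end{equation}
It is important that the Schwartz function~$\Psi_\eta$ does not depend
on~$\mathcal U$. We set
\[ \hat Q=\tfrac12\,\hM*\hat P\qquad\text{in }\Cl\:. \]

\section{The First Variation and State Stability} \label{sec4}
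The next lemma says that~$\hat Q$ is composed of the same function~$w$ as the
action. We postpone its proof to Section~\ref{sec5}.

\begin{Lemma} \label{lemmaQ}
For any~$c_0$ and~$c_1$, the distribution~$\hat Q$ is a $C^1$-function on~$\Cl$ of the form
\[ \hat Q(q)=a(q^2)\,\frac{\slashed q}{\sqrt{q^2}}+b(q^2)\:, \]
where the real functions~$a$ and~$b$ are given for~$m>0$ by
\begin{equation} \label{ab}
\begin{aligned}
m^3\,a(m^2)&=8\pi^4\sum_\beta\rho_\beta\,\la\varphi,w(\,\cdot\,;m,m_\beta)\ra\:,\\
m^3\,b(m^2)&=8\pi^4\sum_\beta\rho_\beta\,\la\varphi,w(\,\cdot\,;m_\beta,m)\ra\:.
\end{aligned}
\end{equation}
\end{Lemma}

For the rest of this section we choose the free constants as
\begin{equation} \label{cchoice}
c_0=-\tfrac12\,D_2F(\m_3,\m_5)\:,\qquad c_1=\tfrac12\,D_1F(\m_3,\m_5)\:.
\end{equation}

\begin{Prp} {\bf(first variation)} \label{prpvar}
The action is a $C^1$-function of the masses and weights. The
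function~$W(m):=m^3\big(\epsilon(m)\,a(m^2)+b(m^2)\big)$ extends to a $C^1$-function
on~$\R$, and
\begin{equation} \label{grad}
2\pi^4\,\frac{\partial\Sa}{\partial\rho_\alpha}=W(m_\alpha)\:,\qquad
2\pi^4\,\frac{\partial\Sa}{\partial m_\alpha}=\rho_\alpha\,W'(m_\alpha)\:.
\end{equation}
\end{Prp}
\begin{proof}
By Lemma~\ref{lemmaw}, rule~(R) applies to~\eqref{SPf}. Thus~$\Sa$ is~$C^1$, and
by~\eqref{phidef} and~\eqref{cchoice},
\[ \delta\Sa=2\Pf(p\,\delta p)+D_1F\;\delta p(0)+D_2F\;\delta p'(0)
=2\,\la\varphi,\delta p\ra\:. \]
Setting
\[ u_m=2\sum_\beta\rho_\beta\,\big(w(\,\cdot\,;m,m_\beta)+w(\,\cdot\,;m_\beta,m)\big)\:, \]
we read off from~\eqref{pdef} that~$\partial p/\partial\rho_\alpha=u_{m_\alpha}$
and~$\partial p/\partial m_\alpha=\rho_\alpha\,\partial_mu_m|_{m=m_\alpha}$.
On the other hand, \eqref{ab} and the parity of~$w$
give~$W(m)=4\pi^4\la\varphi,u_m\ra$ for all~$m\neq0$. By~(R), the right side is~$C^1$
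on~$\R$ with derivative~$4\pi^4\la\varphi,\partial_mu_m\ra$. This proves~\eqref{grad}.
\end{proof}

To compare with~\cite[Proposition~4.2]{FH}, let~$q\in\Cl$ be any vector
with~$q^2=s$. For non-zero masses, \eqref{Pdef}
yields~$\int_0^\infty\Tr(\hat Q\hat P)(q)\,s\,ds=4\sum_\beta\rho_\beta W(m_\beta)$.
Varying~$\hat P$ for fixed~$\hat Q$, we can therefore write~\eqref{grad} as
\[ (2\pi)^4\,\delta\Sa=2\int_0^\infty\Tr\big(\hat Q(q)\,\delta\hat P(q)\big)\,s\,ds\:. \]
This is the formula given there, in which the factor~$(2\pi)^4$ is suppressed.
We now obtain~\cite[Theorem~4.4]{FH}.

\begin{Thm} {\bf(Finster, Hoch)} \label{thmmain}
A configuration with positive masses and weights and with~$\mathcal T=1$ is critical
if and only if
\begin{description}
\item[(a)] $(a+b)(m_\alpha^2)=(a+b)(m_\beta^2)$ for all~$\alpha,\beta$, and
\item[(b)] $(a+b)'(m_\alpha^2)=0$ for all~$\alpha$.
\end{description}
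If some weights vanish, the same holds with~{\rm(b)} restricted to the seas
with~$\rho_\alpha>0$.
\end{Thm}
\begin{proof}
Let~$E(m)=W(m)-2\pi^4\lambda\,m^3$. By~\eqref{grad}, the
equation~$\delta\Sa=\lambda\,\delta\mathcal T$ means that
\begin{equation} \label{EL}
E(m_\alpha)=0\qquad\text{and}\qquad\rho_\alpha\,E'(m_\alpha)=0\qquad\text{for all }\alpha\:.
\end{equation}
For~$m>0$ we have~$E(m)=m^3\big((a+b)(m^2)-2\pi^4\lambda\big)$. Hence the first
equations hold for some~$\lambda$ exactly when~(a) holds, and in this
case~$E'(m_\alpha)=2m_\alpha^4\,(a+b)'(m_\alpha^2)$.
\end{proof}

The positivity assumptions are implicit in~\cite{FH}: the functions~$a$ and~$b$ are
defined only for~$q^2>0$, and the mass of a sea of weight zero enters neither~$\Sa$
nor~$\mathcal T$. In the form~\eqref{EL}, the criterion holds for all real masses.

Recall that the fermionic projector is {\em state stable} if~$a\geq0$ and
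if~$a+b$ attains its infimum at every~$m_\alpha^2$ (see~\cite[Def.~5.6.2]{PFP}).
Since~$a+b$ is~$C^1$, this implies~(a) and~(b). The full condition can also be read
off from the action, as in~\cite[Theorem~4.5]{FH}, where the positive constant in
the following formula is omitted.

\begin{Thm} {\bf(variation density)}
Add a test sea of mass~$m\neq0$ and weight~$\rho$ to the configuration. Then
\[ V(m):=\frac1{2m^3}\,\frac{\partial\Sa}{\partial\rho}\Big|_{\rho=0}
=\frac1{4\pi^4}\,\big(\epsilon(m)\,a(m^2)+b(m^2)\big)\:. \]
\end{Thm}
\begin{proof}
A sea of weight zero does not change~$\hat Q$. Apply~\eqref{grad} with~$g+1$ seas.
\end{proof}

We remark that~\eqref{grad} remains true if one
adds~$\sum_\beta\rho_\beta(c_3m_\beta^4+c_4m_\beta^5)$ to~$\Sa$
and~$2\pi^4(c_3\,\slashed q+c_4\,q^2)$ to~$\hat Q$. Both theorems therefore carry over
to the extended action of~\cite[Section~7]{FH}.

\section{The Convolution for a Single Hyperboloid} \label{sec5}
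It remains to prove Lemma~\ref{lemmaQ}. We first treat one hyperboloid, which does
not meet the singularities of~$P$.

\begin{Lemma} \label{lemmahyp}
For every~$z>0$, the distribution~$\hM_z*\hat P$ is given in~$\Cl$ by the function
\begin{equation} \label{Rdef}
R(z,q)=\frac{(2\pi)^4}{m^3}\sum_\beta\rho_\beta
\Big(w(z;m,m_\beta)\,\frac{\slashed q}m+w(z;m_\beta,m)\Big)\:,\qquad m=\sqrt{q^2}\:.
\end{equation}
\end{Lemma}
\begin{proof}
We begin by verifying that in~$\Cl$, the convolution is the Fourier transform of the
product~$\M_zP$. Replacing~$\hat P(l)$ by~$e^{\varepsilon l^0}\hat P(l)$ turns~$P$ into
a smooth function~$P^\varepsilon$, and~$\Phi$ into a Schwartz
function~$\Phi^\varepsilon$ with Fourier transform~$(2\pi)^4P^\varepsilon\hat\eta$.
Since~$\theta=1$ near the support of~$\hM_z$,
\[ (2\pi)^{-4}\,\la\hM_z,\theta\Phi^\varepsilon\ra=\la\M_z,P^\varepsilon\hat\eta\ra\:. \]
Now let~$\varepsilon\searrow0$. Only bounded~$l$ contribute on the left, so
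that~$\theta\Phi^\varepsilon\to\theta\Phi$ in~$C_0^\infty$. On the hyperboloid we
have~$|\zeta^2|\geq z-\varepsilon^2$. Thus~\eqref{shell} and~\eqref{bounds} show that
there~$P^\varepsilon\to P$ pointwise and~$P^\varepsilon=\Oh(1+|\xi^0|)$, uniformly for
small~$\varepsilon$. Dominated convergence
gives~$\la\hM_z*\hat P,\eta\ra=\la\M_zP,\hat\eta\ra$, as desired.

According to~\eqref{Ppos}, the product is~$(\M_zP)(\xi)=B(\xi)+B(-\xi)^*$ with
\[ B(\xi)=\big(z\,\overline{v(z)}-\overline{h(z)}\,\slashed\xi\big)\,
\delta(\xi^2-z)\,\Theta(-\xi^0)\:. \]
Its Fourier transform is therefore~$\hat B+\hat B^*$. The coefficients in~$B$ are
constants. Hence~$\hat B(q)$ is an integral over the lower mass shell of
mass~$\mu=\sqrt z$, evaluated at the point~$-q\in I^\vee$, and~\eqref{shell} yields
\[ (2\pi)^{-4}\,\hat B(q)=z\,\overline{v(z)}\;T_\mu(m^2)
+\overline{h(z)}\;\slashed q\;v_\mu(m^2)\:. \]
The scaling law~$T_m(z)=m^2\,T_1(m^2z)$ allows us to exchange~$\mu$ and~$m$,
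\[ T_\mu(m^2)=\frac z{m^3}\,h_m(z)\:,\qquad v_\mu(m^2)=\frac{z^2}{m^4}\,v_m(z)\:. \]
We conclude that
\[ (\hat B+\hat B^*)(q)=\frac{(2\pi)^4}{m^3}\;2z^2
\Big(\re\big(v\,\overline{h_m}\big)+\re\big(v_m\,\overline h\big)\,\frac{\slashed q}m\Big)\:, \]
which by~\eqref{wdef} equals~$R(z,q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaQ}]
Let~$\eta\in C_0^\infty(\Cl)$. By~\eqref{conv} and Lemma~\ref{lemmahyp},
\[ \la\M_z,\Psi_\eta\ra=\int R(z,q)\,\eta(q)\,d^4q\qquad\text{for all }z>0\:. \]
Both sides are smooth up to~$z=0$, by Lemmas~\ref{lemmasmooth} and~\ref{lemmaw}.
They are thus the same function on~$[0,\infty)$, and we may apply~$\varphi$.
Using~\eqref{phidef} and~\eqref{conv} on the left and rule~(R) on the right, we obtain
\[ \la\hM*\hat P,\eta\ra=\la\tM,\Psi_\eta\ra
=\int\la\varphi,R(\,\cdot\,,q)\ra\;\eta(q)\,d^4q\:. \]
Hence~$\hat Q(q)=\frac12\,\la\varphi,R(\,\cdot\,,q)\ra$. This function is~$C^1$ by~(R),
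and inserting~\eqref{Rdef} gives~\eqref{ab}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{PFP} F.~Finster, {\em The Principle of the Fermionic Projector},
AMS/IP Studies in Advanced Mathematics {\bf35} (2006).
\bibitem{F4} F.~Finster, ``On the regularized fermionic projector of the vacuum,''
arXiv:math-ph/0612003, {\em J.\ Math.\ Phys.} {\bf49} (2008) 032304.
\bibitem{F6} F.~Finster, ``From discrete space-time to Minkowski space: basic
mechanisms, methods and perspectives,'' arXiv:0712.0685.
\bibitem{FH} F.~Finster, S.~Hoch, ``An action principle for the masses of Dirac
particles,'' arXiv:0712.0678, {\em Adv.\ Theor.\ Math.\ Phys.} {\bf13} (2009) 1653--1711.
\bibitem{GKP} S.~Groote, J.G.~K\"orner, A.A.~Pivovarov, ``On the evaluation of
sunset-type Feynman diagrams,'' arXiv:hep-ph/9806402.
\bibitem{H} S.~Hoch, {\em State Stability Analysis for the Fermionic Projector in the
Continuum}, Dissertation, Universit\"at Regensburg (2008).
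\bibitem{Me} P.-D.~Meth\'ee, ``Sur les distributions invariantes dans le groupe des
rotations de Lorentz,'' {\em Comment.\ Math.\ Helv.} {\bf28} (1954) 225--269.
\bibitem{DLMF} F.W.J.~Olver et al.\ (eds.), {\em NIST Handbook of Mathematical
Functions}, Cambridge University Press (2010).
\bibitem{WKDB} A.~Wurm, N.~Krausz, C.~DeWitt-Morette, M.~Berg, ``Fourier transforms
of Lorentz invariant functions,'' arXiv:math-ph/0212040.
\end{thebibliography}
\end{document}
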